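\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\inv}{^{-1}}


\title[Arc-symmetry of the non-analyticity locus]
{A short proof of the arc-symmetry of the non-analyticity locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An arc-analytic function is one whose composition with any real analytic arc is
analytic. Kurdyka and Parusi\'nski proved that the points where a subanalytic
arc-analytic function fails to be analytic form an arc-symmetric set. We give a
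short proof of this theorem that needs neither blowings-up nor arc-meromorphic
functions. It rests on the fact that an analytic function of one variable
vanishes to the same order from the left and from the right. We also simplify the
proof of their second theorem, on the choice of centers of blowings-up inside the
non-analyticity locus.
\end{abstract}

\maketitle

\section{Introduction.}\label{intro}

Throughout, $X$ denotes a real analytic manifold. Following Kurdyka \cite{K1}, we
say that $f:X\to\R$ is \emph{arc-analytic} when $f\circ\gamma$ is analytic for
each analytic map $\gamma$ from an open interval to $X$. We write $R(f)$ for the
open set of points near which $f$ is analytic, and $S(f)=X\setminus R(f)$ for the
\emph{non-analyticity locus}. The subject of this note is the following theorem
of Kurdyka and Parusi\'nski \cite[Theorem 3.1]{KP}.

\begin{thm}\label{main}
Let $f:X\to\R$ be arc-analytic with subanalytic graph, and let $\gamma:I\to X$ be
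an analytic arc defined on an open interval. Then $\gamma\inv(S(f))$ is either
the whole of $I$ or a closed discrete subset of $I$. In particular, if $0\in I$
and $\gamma(t)\in R(f)$ for $t<0$, then $\gamma(t)\in R(f)$ for all small $t>0$.
Thus the subanalytic set $S(f)$ is arc-symmetric.
\end{thm}

We prove it in sections \ref{orders} and \ref{symmetric}. A recent application,
to arc-symmetric sets that have no arc-analytic equation, is given in \cite{A}.

Bierstone and Milman \cite{BM90} showed that an arc-analytic root of a polynomial
with analytic coefficients becomes analytic after suitable blowings-up. The
second result of Kurdyka and Parusi\'nski, \cite[Theorem 1.2]{KP}, locates the
centers.

\begin{thm}\label{centers}
Let $X$ be connected and let $f:X\to\R$ be arc-analytic. Assume that
$G(x,f(x))\equiv0$ for some nonzero $G\in\Oo(X)[y]$, where $\Oo(X)$ is the ring
of analytic functions on $X$. Then $f$ becomes analytic after a locally finite
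sequence of blowings-up with closed nonsingular centers, each center being
contained in the non-analyticity locus of the pull-back of $f$ at that stage.
\end{thm}

This is proved in section \ref{locus}, independently of Theorem \ref{main}.

\subsection{The earlier proof}
The only proof of Theorem \ref{main} that we know of is the one in \cite{KP}. It
introduces arc-meromorphic functions and shows that the Gateaux differentials of
$f$ belong to this class. Multivariate interpolation then shows that, outside a
countable set of parameters $t$, the differentials at $\gamma(t)$ are generically
polynomial. A variant of the Bochnak--Siciak theorem \cite{BS71} finishes the
argument. Two substantial results on arc-analytic functions are needed on the
way. One is the theorem of \cite{BM90} that in two variables such a function is
made analytic by blowing up points. The other is the bound
$\dim S(f)\le\dim X-2$ of \cite{BM90}, \cite{P}, which comes from making $f$
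analytic by local blowings-up in any dimension.

\subsection{The present proof}
We keep from \cite{KP} the plan of showing that the differentials are generically
polynomial for all but countably many $t$. However, we never study how they
depend on $t$. Polynomiality is detected by countably many finite differences of
$f$ itself. Each of them is an arc-analytic function $g(t,s)$ of two variables,
and the only question is whether $g(t,s)=O(s^{k+1})$ as $s\to0$. Lemma \ref{key}
shows that the answer is the same on both sides of $t=0$, by restricting $g$ to a
single curve $s=t^N$. This lemma takes the place of the theory of
arc-meromorphic functions, and Baire's theorem takes the place of the dimension
bound. No earlier theorem on arc-analytic functions is used. We quote only the
general facts on subanalytic sets listed in section \ref{orders}.

For Theorem \ref{centers} we follow the outline of \cite{KP}, including the use
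of resolution of singularities. The gain lies in the crucial step
\cite[Proposition 3.10]{KP}. There it depends on most of the machinery described
above, while here it follows from Cauchy's inequalities (Proposition
\ref{descent}).

\subsection{An example}
\begin{example}\label{ex}
The function $g(t,s)=s^3/(s^2+t^2)$, $g(0,0)=0$, is a standard example of an
arc-analytic function with $S(g)=\{0\}$. The order of $g(t,\cdot)$ at $s=0$ is
$3$ for $t\ne0$ and $1$ for $t=0$. So, in contrast with the analytic case, the
order can drop at special values of $t$. Lemma \ref{key} says that it cannot drop
on an interval.
\end{example}

\section{Orders of vanishing along an arc.}\label{orders}

A subset of $\R^n$ is \emph{globally subanalytic} if it is subanalytic in
$\mathbb P^n(\R)$. A map is globally subanalytic if its graph is. Semialgebraic
sets and bounded subanalytic subsets of $\R^n$ are examples. We use the following
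classical facts; see \cite{BM88}, \cite{DM} for (a)--(c), and \cite{T}, \cite{K2}
for (d).

\begin{enumerate}
\item[(a)] The globally subanalytic sets form an o-minimal structure. That is,
they are stable under first-order definitions, and those contained in $\R$ are
finite unions of points and intervals. Those with empty interior are nowhere
dense.
\item[(b)] If $\delta:(0,\varepsilon)\to(0,\infty)$ is globally subanalytic, then
there is $N\in\N$ such that $\delta(t)>t^N$ for all small $t>0$.
\item[(c)] (Curve selection.) If $A\subset X$ is subanalytic and
$a\in\overline A$, there is an analytic arc $\eta:(-1,1)\to X$ with $\eta(0)=a$
and $\eta((0,1))\subset A$.
\item[(d)] (Tamm.) If $f$ is any globally subanalytic function on an open subset
of $\R^n$, then $S(f)$ is globally subanalytic.
\end{enumerate}

\begin{rem}\label{continuous}
As is well known, an arc-analytic function $f$ with subanalytic graph is
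continuous. Indeed, for $a\in X$ and $\varepsilon>0$ the set
$\{x:|f(x)-f(a)|<\varepsilon\}$ is subanalytic, and hence so is its complement.
By (c) and the continuity of $f$ along arcs, $a$ is not in the closure of this
complement. In particular, in local coordinates, the restriction of $f$ to a small
ball is bounded and therefore globally subanalytic.
\end{rem}

The next lemma is the heart of the proof.

\begin{lem}\label{key}
Let $J$ be an open interval, let $0<r<\infty$, and let $g:J\times(-r,r)\to\R$ be
arc-analytic and globally subanalytic. For $k\in\N$ put
$$
Z=\{t\in J:\ g(t,s)=O(s^{k+1})\text{ as }s\to0\}.
$$
Then either $Z$ or $J\setminus Z$ is finite.
\end{lem}

\begin{proof}
By (a), $Z$ is a finite union of points and intervals. Suppose that $Z$ and
$J\setminus Z$ are both infinite. After a translation and possibly a reflection
of $t$, we then have $0\in J$, $(-\varepsilon,0)\subset Z$ and
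$(0,\varepsilon)\subset J\setminus Z$ for some $\varepsilon>0$. Let
$0<|t|<\varepsilon$. The analytic function $g(t,\cdot)$ has order at least $k+1$
at $s=0$ if $t<0$, and at most $k$ if $t>0$. Hence, for all sufficiently small
$s>0$,
\begin{equation}\label{gap}
|g(t,s)|\le s^{k+2/3}\quad\text{if }t<0,\qquad
|g(t,s)|\ge s^{k+1/3}\quad\text{if }t>0.
\end{equation}
Let $\delta(t)$ be the largest number in $(0,r]$ such that \eqref{gap} holds for
$0<s<\delta(t)$. The function $\delta$ is globally subanalytic by (a). By (b),
applied on each side of $0$, there is an even $N>0$ with $\delta(t)>t^N$ for all
small $t\neq0$. So we may put $s=t^N$ in \eqref{gap}.

The function $t\mapsto g(t,t^N)$ is analytic at $0$. Its order there is at least
$N(k+2/3)$ by the first inequality, and at most $N(k+1/3)$ by the second. This is
a contradiction.
\end{proof}

\section{The locus $S(f)$ is arc-symmetric.}\label{symmetric}

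In this section $B\subset\R^n$ is an open ball and $f:B\to\R$ is arc-analytic and
globally subanalytic. We prove the local form of Theorem \ref{main}.

\begin{thm}\label{local}
Let $\gamma$ be an analytic arc in $B$, defined near the closure of a bounded
open interval $J$. If $\gamma(J)\not\subset S(f)$, then $\gamma(t)\in S(f)$ for
only finitely many $t\in J$.
\end{thm}

For $a\in B$ and $v\in\R^n$ consider the Taylor expansion at $s=0$
$$
f(a+sv)=\sum_{k\ge0}h_k(a,v)\,s^k .
$$
We have $h_k(a,\lambda v)=\lambda^kh_k(a,v)$ for $\lambda\in\R$. Each $h_k$ is
obtained from $f,h_0,\dots,h_{k-1}$ by taking a limit, so it is globally
subanalytic by (a). If $a\in R(f)$, then $h_k(a,\cdot)$ is a homogeneous
polynomial of degree $k$.

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and let $D_i$ be the
difference operator $D_ih(v)=h(v+e_i)-h(v)$. It will always act on the variable
$v$. The operator $D_i^{k+1}$ annihilates the polynomials of degree at most $k$
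in $v_i$.

The following criterion is a version of the Bochnak--Siciak theorem, close to
\cite[Proposition 3.5]{KP}. Its ingredients are classical. They are Fr\'echet's
description of polynomials by differences, the Baire category argument for series
of homogeneous polynomials (cf.\ \cite{BS71}, \cite[Lemma 3]{BS18}), and the
polarization estimate (cf.\ \cite[Lemma 3.6]{KP}).

\begin{prop}\label{criterion}
Let $a\in B$. If $D_i^{k+1}h_k(a,v)=0$ for all $k\in\N$, $1\le i\le n$ and
$v\in\Z^n$, then $f$ is analytic at $a$.
\end{prop}

\begin{proof}
We may take $a=0$, and we write $h_k(v)$ for $h_k(0,v)$. Let $P_k$ be the
polynomial of degree at most $k$ in each variable that agrees with $h_k$ on
$\{0,\dots,k\}^n$. On $\Z^n$ both functions satisfy the recurrences
$D_i^{k+1}h=0$, so they agree on $\Z^n$. Then $P_k(2v)=2^kP_k(v)$ on $\Z^n$, so
$P_k$ is homogeneous of degree $k$, and therefore $P_k=h_k$ on $\Q^n$. By (a) the
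set $\{h_k\ne P_k\}$ is nowhere dense. Let $E$ be the union of these sets over
all $k$. It is meager, and
\begin{equation}\label{lines}
f(sv)=\sum_kP_k(v)s^k\qquad\text{for }v\notin E\text{ and $s$ small, depending on }v.
\end{equation}

By \eqref{lines}, the closed sets
$\{v:|P_k(v)|\le m^{k+1}\text{ for all }k\}$, $m\in\N$, cover $\R^n\setminus E$.
By Baire's theorem one of them contains a cube $b+[0,\rho]^n$, $\rho>0$. Write
$P_k=\sum_{|\alpha|=k}c_\alpha v^\alpha$. For $|\alpha|=k\ge1$, apply to $P_k$
the difference operator with step $(\rho/k)e_i$ exactly $\alpha_i$ times, for
each $i$. This annihilates every monomial of degree $k$ other than $v^\alpha$, so
the result is the constant $\alpha!\,(\rho/k)^kc_\alpha$. Evaluated at $b$, it is
a sum, with signs, of $2^k$ values of $P_k$ on the cube. Since
$\sum_{|\alpha|=k}1/\alpha!=n^k/k!$ and $k^k\le e^kk!$, we get
$$
\sum_{|\alpha|=k}|c_\alpha|\le 2^km^{k+1}\Big(\frac k\rho\Big)^k\frac{n^k}{k!}
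\le m\Big(\frac{2emn}{\rho}\Big)^k .
$$
Hence $F(v)=\sum_\alpha c_\alpha v^\alpha$ converges on a ball $B_0\subset B$
centered at $0$.

For $v\in B_0\setminus E$ the functions $f(sv)$ and $F(sv)$ are analytic in
$s\in[0,1]$ and agree near $s=0$ by \eqref{lines}. Thus $f=F$ on the dense subset
$B_0\setminus E$ of $B_0$, and so on all of $B_0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Fix $k\in\N$, $1\le i\le n$ and $v\in\Z^n$. For $r>0$ small enough, the function
$$
g(t,s)=\sum_{j=0}^{k+1}(-1)^{k+1-j}\binom{k+1}{j}\,f\big(\gamma(t)+s(v+je_i)\big)
$$
is defined, arc-analytic and globally subanalytic on $J\times(-r,r)$. For each
$t$, its Taylor expansion at $s=0$ is
$$
g(t,s)=\sum_{l\ge0}\big(D_i^{k+1}h_l\big)(\gamma(t),v)\,s^l .
$$
If $\gamma(t)\in R(f)$, the terms with $l\le k$ vanish, that is,
$g(t,s)=O(s^{k+1})$. The set of such $t$ is open and nonempty. By Lemma \ref{key},
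$g(t,s)=O(s^{k+1})$ for all but finitely many $t\in J$. For all these $t$ we have
$(D_i^{k+1}h_k)(\gamma(t),v)=0$.

There are only countably many triples $(k,i,v)$. So Proposition \ref{criterion}
applies at $\gamma(t)$ for all but countably many $t\in J$. The set
$J\cap\gamma\inv(S(f))$ is therefore countable. By (d) and (a) it is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $S(f)$ is subanalytic by Remark \ref{continuous} and (d). By Remark
\ref{continuous} and Theorem \ref{local}, each point of $I$ has a neighborhood
that either is contained in $\gamma\inv(S(f))$ or meets it in a finite set. The
points of the two kinds form disjoint open subsets of the connected set $I$, so
one of these subsets is empty.
\end{proof}

\begin{rem}
Tamm's theorem served only to see that $S(f)$ is subanalytic and to replace
``countable'' by ``finite''. Without it the proof already shows that
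$\gamma\inv(S(f))$ is either $I$ or countable. In particular, an arc that lies in
$S(f)$ on some subinterval lies in $S(f)$ entirely.
\end{rem}

\section{Proof of Theorem \ref{centers}.}\label{locus}

No subanalytic geometry is needed in this section. We use repeatedly the
\emph{identity principle}: an arc-analytic function on a ball that vanishes on a
nonempty open subset vanishes identically. To see this, restrict the function to
the lines that meet the subset.

We begin with \cite[Proposition 3.10]{KP}, written in a chart of the blowing-up.

\begin{prop}\label{descent}
Let $f(x,y,s)$ be arc-analytic near $0\in\R^p\times\R^q\times\R$, and let
$C=\{y=0,\ s=0\}$. Assume that $\tilde f(x,y,s)=f(x,sy,s)$ is analytic at $0$ and
that $0$ is in the closure of $C\cap R(f)$. Then $f$ is analytic at $0$.
\end{prop}

\begin{proof}
Extend $\tilde f$ holomorphically to a complex polydisc of radius $\rho$ on which
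it is bounded by some $M$, and write
$$
\tilde f=\sum_{\beta,k}c_{\beta,k}(x)\,y^\beta s^k,\qquad
|c_{\beta,k}(x)|\le M\rho^{-|\beta|-k}.
$$
If $f$ is analytic at $(x,0,0)$, then $c_{\beta,k}(x)=0$ whenever $k<|\beta|$.
This happens on a nonempty open set of real $x$ in the polydisc, so
$c_{\beta,k}\equiv0$ for $k<|\beta|$. The series
$$
F(x,y,s)=\sum_{\beta,l}c_{\beta,|\beta|+l}(x)\,y^\beta s^l
$$
converges for $|x_i|<\rho$, $|y_i|<\rho^2$, $|s|<\rho$, and
$F(x,sy,s)=f(x,sy,s)$ near $0$. Hence $F=f$ on an open set that has $0$ in its
closure. By the identity principle $F=f$ near $0$.
\end{proof}

The next proposition and its proof are essentially those of Parusi\'nski, see
\cite[proof of Theorem 3.1]{P} and \cite[Proposition 4.1]{KP}. We use the
Abhyankar--Jung theorem in the following form \cite[Proposition 2.1]{PR}. If
$P\in\C\{x_1,\dots,x_n\}[y]$ is monic and its discriminant is a monomial times a
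unit, then $P(u^q,y)=\prod_i(y-r_i(u))$ for some $q\ge1$ and $r_i\in\C\{u\}$,
where $u^q=(u_1^q,\dots,u_n^q)$.

\begin{prop}\label{jung}
Let $f$ be arc-analytic near $0\in\R^n$, let $b\in\R\{x\}$, and let
$P\in\R\{x\}[y]$ be monic with discriminant $\Delta$. If
$P(x,b(x)f(x))\equiv0$ and $b\Delta$ is a monomial times a unit, then $f$ is
analytic at $0$.
\end{prop}

\begin{proof}
Both $b$ and $\Delta$ are monomials times units. Take $q$ and $r_i$ as above. On
a small real ball, the functions $(bf)(u^q)-r_i(u)$ are analytic along segments
and their product is zero. A product of two nonzero functions that are analytic
along segments is nonzero, as one sees on a segment joining points where they do
not vanish. So $(bf)(u^q)\equiv r_i(u)$ for some $i$. Dividing by $b(u^q)$ we
obtain
$$
f(u^q)=\sum_\alpha c_\alpha u^\alpha\qquad\text{for }u\in(0,\rho)^n,
$$
where the right side is a convergent power series divided by a monomial.

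Fix all the variables but $u_j$ in $(0,\rho)$. By arc-analyticity the left side
is then a convergent power series in $u_j^q$. Since the fixed values are
arbitrary, $c_\alpha=0$ unless $\alpha_j\in q\N$. This holds for each $j$. So on
the positive orthant near $0$ the function $f$ equals the convergent series
$\sum_{\alpha\in\N^n}(\operatorname{Re}c_{q\alpha})\,x^\alpha$. The identity
principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{centers}]
Let $K$ be the fraction field of $\Oo(X)$. Let $H\in\Oo(X)[y]$ be the square-free
part of $G$ in $K[y]$, with denominators cleared. Since $G$ divides a power of
$H$ in $K[y]$, we have $H(x,f(x))=0$ on a dense open set, and hence everywhere by
the identity principle. Let $d$ be the degree of $H$ and $b$ its leading
coefficient. Then $P(x,y)=b^{d-1}H(x,y/b)$ is monic with analytic coefficients,
$P(x,bf)\equiv0$, and the discriminant $\Delta$ of $P$ is not identically zero.

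We apply Hironaka's theorem to $h=b\Delta$; see \cite{H}, and
\cite[Theorem 1.10 and \S13]{BM97}. It provides a locally finite sequence of
blowings-up $\sigma_j:X_{j+1}\to X_j$, $X_0=X$, with closed nonsingular centers
$C_j$, such that:
\begin{enumerate}
\item[(i)] $C_j$ and the exceptional divisors in $X_j$ simultaneously have normal
crossings, and the order of the weak transform of $h$ is locally constant on
$C_j$;
\item[(ii)] the final pull-back of $h$ is locally a monomial times a unit.
\end{enumerate}
Here the weak transform is, locally, the pull-back $h_j$ of $h$ to $X_j$ divided
by a monomial in the exceptional divisors. Let $f_j$ be the pull-back of $f$ to
$X_j$. By (ii) and Proposition \ref{jung}, the final pull-back of $f$ is
analytic.

We claim that the closed set $C_j'=C_j\cap S(f_j)$ is open in $C_j$. Let $a$ be a
point in the closure of $C_j\cap R(f_j)$. We must show that $a\in R(f_j)$. By (i)
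there are coordinates $(x,z)$ centered at $a$ such that $C_j=\{z=0\}$ and
$h_j=x^\alpha w(x,z)$, where $w$ has constant order $m$ along $C_j$. (The
exceptional factors among the $z_i$ are included in $w$.) Thus
$w=\sum_{|\mu|\ge m}w_\mu(x)z^\mu$, and the form $\sum_{|\mu|=m}w_\mu(0)z^\mu$ is
nonzero. After a linear change of $z$ we may write $z=(y,s)$, $s\in\R$, and
assume that $s^m$ occurs in this form. Then
$$
h_j(x,sy,s)=x^\alpha s^m\cdot(\text{unit}).
$$
So $f_j(x,sy,s)$ is analytic at $0$ by Proposition \ref{jung}, and $a\in R(f_j)$
by Proposition \ref{descent}. This proves the claim.

It remains to discard the components of the centers that miss the non-analyticity
loci. We construct inductively manifolds $Y_j$ over $X$, with pull-backs $f_j'$
of $f$, and isomorphisms $\theta_j$ over $X$ from an open neighborhood $W_j$ of
$S(f_j)$ onto an open neighborhood of $S(f_j')$. We start with $Y_0=W_0=X$ and
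$\theta_0=\mathrm{id}$. Given $\theta_j$, note that it maps $S(f_j)$ onto
$S(f_j')$. Remove from $W_j$ the set $C_j\setminus C_j'$, which is closed by the
claim. Now $W_j\cap C_j=C_j'$. The submanifold $\theta_j(C_j')$ is a closed subset
of $S(f_j')$, hence closed in $Y_j$. Let $Y_{j+1}\to Y_j$ be its blowing-up. Then
$\theta_j$ lifts to an isomorphism $\theta_{j+1}$ between the inverse images of
$W_j$ and $\theta_j(W_j)$, and these contain $S(f_{j+1})$ and $S(f_{j+1}')$
respectively.

The new centers commute with restriction to open subsets of $X$. Over a
relatively compact open subset only finitely many of them are nonempty. At the
last stage $S(f_j)$ is empty over that subset, and hence so is $S(f_j')$. The
sequence $Y_{j+1}\to Y_j$ therefore has the required properties.
\end{proof}

\end{document}
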